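# The exact complexity of HyperQPTL realizability for every quantifier prefix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkbeiner, Hahn, Hofmann and Tentrup divided the prefix fragments of HyperQPTL into decidable and undecidable ones for realizability. We give matching upper and lower bounds for every individual prefix that contains a trace quantifier. Each decidable prefix is complete for an explicit time or space class. Each other prefix is complete for an explicit level of the analytical hierarchy.

In particular, the promptness prefix $\exists_q\forall_\pi$ and the $\exists^*\forall$ fragment of HyperLTL are 2EXPSPACE-complete, universal HyperLTL is $\Sigma^1_2$-complete, and unrestricted realizability is equivalent to truth in second-order arithmetic. We also correct the published decidability boundary: the prefix $\forall_q\exists_\pi$, previously stated to be decidable, is $\Sigma^1_3$-complete.

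## 1. The problem and the results

### 1.1 Definitions

Let $I$ and $O$ be disjoint finite sets of inputs and outputs. A *strategy* is a map $f:(2^I)^*\to 2^O$. Its *trace* on the input word $w_0w_1\cdots$ carries $w_t\cup f(w_0\cdots w_{t-1})$ at time $t$. It is *finite-state* if a finite Moore machine computes it.

A HyperQPTL sentence is a quantifier prefix followed by an LTL formula, the *matrix*, over atoms $a_\pi$ (with $a\in I\cup O$) and $q$. Trace variables $\pi$ range over the traces of $f$. Propositional variables $q\notin I\cup O$ range over subsets of $\mathbb N$, viewed as bit sequences. HyperLTL is the fragment without propositional quantifiers. A sentence is *realizable* if some strategy satisfies it.

Our upper bounds allow the until operator $\mathsf U$. Our lower bounds use only $\mathsf X$, $\mathsf F$ and $\mathsf G=\neg\mathsf F\neg$. So it does not matter whether $\mathsf U$ is primitive.

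A *type* is a word $w$ over $\{\exists_\pi,\forall_\pi,\exists_q,\forall_q\}$ with at least one trace letter. Each letter stands for a single quantifier. $\mathrm{Real}(w)$ is the realizability problem for sentences of type $w$, with $I$ and $O$ part of the instance. $\mathrm{FinReal}(w)$ asks for a finite-state strategy.

Put $\exp_0(n)=n$ and $\exp_{h+1}(n)=2^{\exp_h(n)}$. The classes $h$-EXPTIME and $h$-EXPSPACE have resource bound $\exp_h(\mathrm{poly})$. Thus 0-EXPSPACE is PSPACE.

### 1.2 Previous results

- LTL realizability, which is $\mathrm{Real}(\forall_\pi)$, is 2EXPTIME-complete [3, 5].
- For HyperLTL, the fragment $\exists_\pi^*$ is PSPACE-complete and $\exists_\pi^*\forall_\pi$ is in 3EXPTIME. The prefixes $\forall_\pi\forall_\pi$ and $\forall_\pi\exists_\pi$ are undecidable [2].
- Distributed synthesis is undecidable [4], and it is $\Sigma^1_1$-hard for unrestricted strategies ([5]; see the proof of [6, Theorem 10]). This bound transfers to $\forall_\pi\forall_\pi$ by [2].
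- For HyperQPTL, [1] proves that $\exists_{q/\pi}^*\forall_q^*\forall_\pi Q_q^*$ is decidable and that $\forall_q^*\exists_q^*\forall_\pi$ is undecidable. It also states that all sentences without $\forall_\pi$ form a decidable fragment. Its only complexity bound is a non-elementary lower bound for unbounded propositional alternation. Its "linear" fragment is defined semantically and is not a prefix class.

Later work settled *satisfiability*, which is $\Sigma^1_1$-complete for HyperLTL [7] and $\Sigma^2_1$-complete for HyperQPTL [8]. I know of no corresponding classification of realizability.

### 1.3 New results

Let $\mathrm{bl}(v)$ be the number of maximal blocks of existential or of universal letters in $v$, ignoring subscripts. Factor a type as
$$w=E\,C\,P .$$
Here $P$ is the longest suffix of propositional letters, and $E$ is the longest existential prefix of what remains. The *core* $C$ is either empty, or starts with a universal letter and ends with a trace letter.

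**Theorem 1.** Let $w=ECP$ be a type. If $C=\forall_q^j\forall_\pi$ for some $j\ge0$, put $h=\max\{1,\mathrm{bl}(\forall_q^jP)\}$. Then:

| Case | Condition | $\mathrm{Real}(w)$ is complete for |
|---|---|---|
| (a) | $C$ is empty | $(\mathrm{bl}(w)-1)$-EXPSPACE |
| (b) | $C=\forall_q^j\forall_\pi$ and $E$ is empty | $(h+1)$-EXPTIME |
| (c) | $C=\forall_q^j\forall_\pi$ and $E$ is nonempty | $(h+1)$-EXPSPACE |
| (d) | any other $C$ | $\Sigma^1_{\mathrm{bl}(C)+1}$ |

In cases (a)–(c), every realizable sentence has a finite-state realization. In case (d), $\mathrm{FinReal}(w)$ is $\Sigma^0_1$-complete.

Reductions are many-one. They take polynomial time in (a)–(c) and are computable in (d). The upper bounds depend only on the case and the block counts, so they remain valid when block lengths are unbounded.

Case (a) is essentially the QPTL bound of [9], and case (b) extends the LTL bound by standard methods. The main new results are (c) and (d). For example:

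| Prefix | Previously | Theorem 1 |
|---|---|---|
| $\exists_\pi^+\forall_\pi$ | in 3EXPTIME | 2EXPSPACE-complete |
| $\exists_q\forall_\pi$ | decidable | 2EXPSPACE-complete |
| $\forall_\pi\forall_\pi$ | $\Sigma^1_1$-hard | $\Sigma^1_2$-complete |
| $\forall_\pi\exists_\pi$ | undecidable | $\Sigma^1_3$-complete |
| $\forall_q\exists_\pi$ | stated to be decidable | $\Sigma^1_3$-complete |
| $\forall_q\exists_q\forall_\pi$ | undecidability shown with unbounded blocks | $\Sigma^1_4$-complete |

**Corollary 2.**

1. Realizability for HyperLTL and for HyperQPTL is many-one equivalent to truth in second-order arithmetic.
2. Distributed LTL synthesis for two processes with independent inputs and unrestricted strategies is $\Sigma^1_2$-complete.

**A correction.** The result for $\forall_q\exists_\pi$ refutes [1, Theorem 2]. The reduction given there checks that the witness traces for one valuation of the universal propositions fit into a strategy. It does not check that witnesses for different valuations fit into the *same* strategy. For example, let $o$ be an output. Then $\forall q\,\exists\pi.\,(q\leftrightarrow o_\pi)$ is unrealizable, because all traces share their first output. Its translation in [1] is nevertheless valid.

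**Notation.** The formula $\mathrm{one}(p)=\mathsf Fp\wedge\mathsf G(p\to\mathsf{XG}\neg p)$ says that $p$ holds exactly once. Equality of tuples abbreviates componentwise equivalence.

## 2. Reducing to short prefixes

A *$v$-sentence* is like a sentence of type $v$, except that each propositional letter may quantify a tuple of any length. Write $v\preceq w$ if $w$ arises from $v$ by inserting letters and changing some letters $Q_q$ to $Q_\pi$.

**Lemma 3.** If $v\preceq w$ are types, every $v$-sentence can be translated in polynomial time to a sentence of type $w$. The translation preserves the answers to both realizability problems and introduces no $\mathsf U$.

*Proof.* We first pack each tuple into one variable by slowing down time. Let $\ell\ge1$ bound the tuple lengths, and add an input $\tau$. Let $\eta$ be the morphism sending $a\in2^I$ to $(a\cup\{\tau\})\,\emptyset^{\ell-1}$. A trace $\pi$ has its input in the image of $\eta$ iff it satisfies
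$$\mathrm{clk}_\pi=\tau_\pi\wedge\bigwedge_{0<i<\ell}\mathsf X^i\neg\tau_\pi\wedge\mathsf G(\tau_\pi\leftrightarrow\mathsf X^\ell\tau_\pi)\wedge\mathsf G\Big(\neg\tau_\pi\to\bigwedge_{a\in I}\neg a_\pi\Big).$$

A strategy $f'$ over the enlarged input set induces the strategy $f=f'\circ\eta$. Sampling the clocked traces of $f'$ at multiples of $\ell$, and dropping $\tau$, gives exactly the traces of $f$. Every $f$ arises in this way, from an $f'$ that ignores the inputs at other times. Both constructions preserve being finite-state.

Replace each tuple $(q^0,q^1,\dots)$ by one variable $q$, reading $q^i(t)$ as $q(\ell t+i)$. Every valuation of the tuple is represented. Fix a trace variable $\pi_0$ of the sentence. Translate the matrix by leaving the atoms $a_\pi$ and the Boolean connectives unchanged and setting
$$(q^i)^*=\mathsf X^iq,\qquad(\mathsf X\psi)^*=\mathsf X^\ell\psi^*,\qquad(\mathsf F\psi)^*=\mathsf F(\tau_{\pi_0}\wedge\psi^*),$$
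$$(\psi\,\mathsf U\,\chi)^*=(\tau_{\pi_0}\to\psi^*)\,\mathsf U\,(\tau_{\pi_0}\wedge\chi^*).$$
By induction, on clocked traces $\psi^*$ holds at time $\ell t$ iff $\psi$ holds at time $t$ of the decoded assignment.

Relativize each trace quantifier to $\mathrm{clk}$. All quantifier domains are nonempty, so the guards can be moved into the matrix. The resulting sentence has type $v$, and $f'$ satisfies it iff $f$ satisfies the original sentence.

To change $Qq$ to a trace quantifier, replace $q$ by $\tau_\pi$ for a new, unrelativized variable $\pi$, as in [1, Lemma 3]. Under every strategy, $\tau_\pi$ ranges over all subsets of $\mathbb N$. Finally, insert unused quantifiers. ∎

## 3. The undecidable prefixes

### 3.1 Upper bounds

The matrix together with the quantifiers of $P$ is a QPTL formula. It can be translated effectively to a deterministic parity automaton [9, 12].

Replace each trace quantifier by a quantifier over its input word. A trace is computable from its input word and $f$. Hence acceptance by the automaton is arithmetical in $f$ and the quantified words, uniformly in the instance.

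Realizability therefore has the form "$\exists f\,E\,C$, followed by an arithmetical condition", which is $\Sigma^1_{\mathrm{bl}(C)+1}$. Finite-state realizability is in $\Sigma^0_1$ because HyperQPTL model checking is decidable [10].

### 3.2 One trace quantifier can simulate two

Put $v_1=\forall_\pi\forall_\pi$. For $k\ge2$, let $v_k$ consist of $k$ alternating letters, starting with a universal one, of which only the last is a trace letter. Thus $v_2=\forall_q\exists_\pi$ and $v_3=\forall_q\exists_q\forall_\pi$.

In case (d) we have $v_k\preceq w$ for $k=\mathrm{bl}(C)$. For $k=1$, the core is universal and contains at least two trace letters. For $k\ge2$, choose the last letter of each block of $C$. By Lemma 3, it suffices to prove hardness for $v_k$-sentences.

**Lemma 4.** For each $k\ge1$, the following hold effectively, up to equivalence on all strategies.

1. Every sentence $\forall\pi\forall\pi'.\,\theta(\pi,\pi')$ is a $v_k$-sentence.
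2. The $v_k$-sentences are closed under conjunction.

*Proof.* Both claims are immediate for $k=1$, so let $k\ge2$.

Let $z,z'$ be tuples of propositional variables indexed by $I\cup O$. The sentence in (1) says that, for all $z,z'$, either $\theta(z,z')$ holds or one of $z,z'$ is not a trace.

A strategy has exactly one trace for each input word. So "$z$ is not a trace" is equivalent both to $\forall\pi.\,\mathsf F(z\ne\pi)$ and to $\exists\pi.\,\mathrm{bad}(z,\pi)$, where
$$\mathrm{bad}(z,\pi)=\mathsf G(I_z=I_\pi)\wedge\mathsf F(O_z\neq O_\pi).$$
The sentence is therefore equivalent to each of
$$\forall z,z'\ \exists\pi.\ \ \theta(z,z')\vee\mathrm{bad}(z,\pi)\vee\mathrm{bad}(z',\pi),$$
$$\forall z,z'\ \exists s\ \forall\pi.\ \ \theta(z,z')\vee\big(s\wedge\mathsf F(z\ne\pi)\big)\vee\big(\neg s\wedge\mathsf F(z'\ne\pi)\big).$$
Use the first for even $k$ and the second for odd $k$, and insert unused quantifiers.

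For (2), rename and pad the tuples so that the two sentences have the same prefix, with matrices $\psi_1$ and $\psi_2$. Add a fresh variable $s'$ to the first tuple, which is universal. Take the matrix $(s'\to\psi_1)\wedge(\neg s'\to\psi_2)$. The value $s'(0)$ selects which sentence is evaluated. ∎

### 3.3 Forcing a strategy to compute

**Lemma 5.** Let $M$ be a Turing machine deciding a language $D\subseteq B^+$ over a finite alphabet $B$. One can compute a sentence $\alpha$ of type $\forall_\pi\forall_\pi$, with outputs $x,d$ and with the letters of $B$ coded by input valuations, such that:

1. If $f\models\alpha$, then $d\in f(u)\iff u\in D$ for all $u\in B^+$. Moreover, there is a set $Y_f\subseteq\mathbb N$ with $x\in f(u)\iff|u|\in Y_f$ for all $u$.
2. Every subset of $\mathbb N$ equals $Y_f$ for some $f\models\alpha$.

*Proof.* Assume that $M$ is deterministic with one right-infinite tape, and that a left move in the first cell leaves the head in place. Let $S$ be its state set and $\Gamma\supseteq B$ its tape alphabet. A *configuration* is a word in $\Gamma^*(S\times\Gamma)\Gamma^*$.

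For a configuration $c$, obtain $c^+$ by appending a blank and performing one step. Halting configurations are only padded. Let $c_u$ be the initial configuration on $u$. It is $u$ with the initial state attached to the first letter.

Code the letters of $\Gamma\cup(S\times\Gamma)\cup\{\#\}$ by distinct input valuations. We use four conditions on inputs.

- $\mathrm{Init}$: the inputs of $\pi,\pi'$ are $u\#^\omega$ and $c_u\#^\omega$ for some $u\in B^+$.
- $\mathrm{Step}$: they are $c\#^\omega$ and $c^+\#^\omega$ for some configuration $c$.
- $\mathrm{Acc}$ and $\mathrm{Rej}$: the input of $\pi$ is $c\#^\omega$ for a configuration $c$ in the accepting, respectively rejecting, state.

These are expressible with $\mathsf X$ and $\mathsf F$. For a set $A$ of letters other than $\#$, membership in $A^+\#^\omega$ is
$$A\wedge\mathsf G(A\vee\#)\wedge\mathsf F\#\wedge\mathsf G(\#\to\mathsf X\#).$$
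Uniqueness of the head is expressed by $\mathrm{one}$. Letter $0$ of $c^+\#^\omega$ is a fixed function of letters $0,1$ of $c\#^\omega$, and letter $t+1$ is a fixed function of letters $t,t+1,t+2$.

Put $\mathrm{val}_\pi=\mathsf F(\neg\#_\pi\wedge\mathsf X(\#_\pi\wedge d_\pi))$. On an input $u\#^\omega$ with $u$ nonempty and free of $\#$, this says $d\in f(u)$. Define
$$\begin{aligned}\alpha=\forall\pi\forall\pi'.\ \ &\mathsf G(x_\pi\leftrightarrow x_{\pi'})\wedge\big((\mathrm{Init}\vee\mathrm{Step})\to(\mathrm{val}_\pi\leftrightarrow\mathrm{val}_{\pi'})\big)\\&\wedge(\mathrm{Acc}\to\mathrm{val}_\pi)\wedge(\mathrm{Rej}\to\neg\mathrm{val}_\pi).\end{aligned}$$

Suppose $f\models\alpha$. The first conjunct provides $Y_f$. By the second, $f$ gives $d$ the same value at $u,c_u,c_u^+,c_u^{++},\dots$. This sequence reaches a halting configuration, where the last two conjuncts fix the correct value. This proves (1).

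For (2), define $x$ from the given set. Let $d$ hold exactly at the words of $D$ and at the configurations from which $M$ eventually accepts. No word of $B^+$ is a configuration, so all conjuncts hold. ∎

### 3.4 Hardness for $\Sigma^1_{k+1}$

We use Kleene's normal form [11]. From a $\Sigma^1_1$ formula $S(n,\vec Y)$ with set parameters $\vec Y$, one can compute a decidable predicate $R$ such that
$$S(n,\vec Y)\iff\exists\gamma\in\mathbb N^{\mathbb N}\ \forall t\ R(n,\vec Y{\restriction}t,\gamma{\restriction}t).$$

Fix $k\ge1$ and $A\in\Sigma^1_{k+1}$. Write
$$n\in A\iff\exists Y_0\,\forall Y_1\cdots Q_{k-1}Y_{k-1}\ S'(n,Y_0,\dots,Y_{k-1}),$$
where $Q_j$ is $\exists$ for even $j$ and $\forall$ for odd $j$. The formula $S'$ is $\Sigma^1_1$ for even $k$ and $\Pi^1_1$ for odd $k$. Apply the normal form to $S'$ or to $\neg S'$, respectively, to obtain $R$.

Let $B=\{0,1\}^{k+1}$, and regard a tuple $(Y_0,\dots,Y_k)$ as a word in $B^\omega$ with $k+1$ tracks. Given $n$, let $D\subseteq B^+$ contain the words $u$ such that:

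- the last track of $u$ is $0^{\gamma(0)}1\cdots0^{\gamma(t-1)}1$ for some $t\ge1$; and
- $R(n,Y_0{\restriction}s,\dots,Y_{k-1}{\restriction}s,\gamma{\restriction}s)$ holds for all $s\le t$, where the $Y_j$ are read from the other tracks.

This is well defined because $|u|\ge t$. A machine deciding $D$ can be computed from $n$.

Let $\mathrm{Inf}$ say that infinitely many prefixes of $(Y_0,\dots,Y_k)$ lie in $D$. It holds iff $Y_k$ codes a total function $\gamma$ satisfying $R$ at every $t$. Hence
$$n\in A\iff\begin{cases}\exists Y_0\forall Y_1\cdots\exists Y_k\ \ \mathrm{Inf}&(k\text{ even}),\\ \exists Y_0\forall Y_1\cdots\forall Y_k\ \neg\mathrm{Inf}&(k\text{ odd}).\end{cases}\tag{1}$$

Take $\alpha$ from Lemma 5 for this $D$. Let $\mathrm{link}$ say that, at all times, the input of $\pi$ lies in $B$, its track $0$ equals $x_\pi$, and its track $j$ equals $q_j$ for $0<j<k$. Put
$$\beta=\begin{cases}Q_1q_1\cdots Q_{k-1}q_{k-1}\ \exists\pi.\ \ \mathrm{link}\wedge\mathsf{GF}d_\pi&(k\text{ even}),\\ Q_1q_1\cdots Q_{k-1}q_{k-1}\ \forall\pi.\ \ \mathrm{link}\to\neg\mathsf{GF}d_\pi&(k\text{ odd}).\end{cases}$$
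For $k=1$, add an unused $\forall\pi'$. Then $\beta$ is a $v_k$-sentence.

Let $f\models\alpha$, and give each $q_j$ the value $Y_j$. The traces satisfying $\mathrm{link}$ are exactly those with input $(Y_f,Y_1,\dots,Y_k)$, where $Y_k$ is arbitrary. On such a trace, $\mathsf{GF}d_\pi$ is equivalent to $\mathrm{Inf}$ by Lemma 5(1). Thus $f\models\beta$ iff $Y_f$ is a witness for $Y_0$ in (1).

By Lemma 5(2), $\alpha\wedge\beta$ is realizable iff $n\in A$. By Lemma 4, it is effectively equivalent to a $v_k$-sentence. This proves $\Sigma^1_{k+1}$-hardness.

### 3.5 Finite-state strategies

By Lemmas 3 and 4, it suffices to prove $\Sigma^0_1$-hardness for $\forall_\pi\forall_\pi$. We use the idea of Pnueli and Rosner [4].

Take a deterministic machine started on the empty tape. By adding a step counter, assume that it either halts or never repeats a configuration. Write its configurations $c_0,c_1,\dots$ as infinite blank-padded words, repeating a halting configuration forever.

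Use one input $i$. Require that on input $0^t10^\omega$, the outputs from time $t+1$ onward spell $c_t$. A $\forall_\pi\forall_\pi$ sentence can enforce this inductively. It prescribes the case $t=0$ directly. Under the premise
$$\mathrm{one}(i_\pi)\wedge\mathrm{one}(i_{\pi'})\wedge\mathsf F(i_\pi\wedge\mathsf Xi_{\pi'}),$$
it relates the two output words by the local transition rule, shifted by one position.

A finite-state strategy reaches only finitely many states on the words $0^t1$. If it satisfies the sentence, there are only finitely many distinct $c_t$, so the machine halts. Conversely, if the machine halts, a finite-state strategy can count $t$ up to the halting time and print $c_t$. This completes case (d).

## 4. Upper bounds for the decidable prefixes

A prenex QPTL formula is $\Sigma_m$ (respectively $\Pi_m$) if it has $m$ alternating, possibly empty, quantifier blocks and the first is existential (respectively universal). For $m=0$ it is quantifier-free. We use four standard facts.

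- **(F1)** For fixed $m\ge1$, a $\Sigma_m$ formula translates to a nondeterministic Büchi automaton within time and size $\exp_m(\mathrm{poly})$. Its satisfiability is in $(m-1)$-EXPSPACE [9, 18].
- **(F2)** A Büchi automaton with $s$ states can be determinized to a parity automaton with $2^{O(s\log s)}$ states and $O(s)$ priorities [12].
- **(F3)** Parity games are positionally determined. A game with $V$ positions and $d$ priorities can be solved in time $V^{O(d)}$ [13].
- **(F4)** Alternating parity word automata accept $\omega$-regular languages, and their nonemptiness problem is in PSPACE (see [14]).

**Case (a).** Replace each trace variable by a tuple indexed by $I\cup O$. For each pair of these tuples, require that their outputs agree up to and including the first time their inputs differ, and forever if the inputs never differ.

Finitely many words are traces of a common strategy exactly when this condition holds [2]. All the tuples belong to the outermost existential block. So realizability becomes the truth of a $\Sigma_{\mathrm{bl}(w)}$ sentence of polynomial size, and (F1) applies.

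**Cases (b) and (c).** Adjacent universal quantifiers commute. From now on we therefore assume
$$w=E\,\forall_\pi\,P',\qquad P'=\forall_q^jP,\qquad m=\mathrm{bl}(P'),\qquad h=\max\{1,m\}.$$

Following [1, 2], replace each trace variable in $E$ by a tuple $z_i$, and add to the matrix the conjunct
$$\mathsf G(I_{z_i}=I_\pi)\to\mathsf G(O_{z_i}=O_\pi).$$
Since $\pi$ is universal, this says that $z_i$ is a trace. We obtain an equivalent sentence $\exists z\,\forall\pi.\,\Theta(z,\pi)$ in which $\Theta$ or $\neg\Theta$ is $\Sigma_h$.

By (F1) and (F2), $\Theta$ has a deterministic parity automaton with $\exp_{h+1}(\mathrm{poly})$ states and $\exp_h(\mathrm{poly})$ priorities. Let $\Delta$ be its transition function.

For a fixed value of $z$, realizability is a game on this automaton. In each round, the system chooses $o\in2^O$ and then the environment chooses $i\in2^I$. In case (b) there is no $z$, and (F3) solves the game in $(h+1)$-EXPTIME.

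In case (c), define an alternating automaton that reads $z$. It has the same states and priorities, and its transitions are
$$\Delta'(s,a)=\bigvee_{o\in2^O}\ \bigwedge_{i\in2^I}\Delta(s,a\cup i\cup o).$$
Its acceptance game on $z$ is the game just described. It is therefore nonempty iff the sentence is realizable. By (F4), this can be decided in $(h+1)$-EXPSPACE.

**Finite memory.** A nonempty $\omega$-regular language contains an ultimately periodic word $z$. For such a $z$, the game is a finite parity game, and a positional winning strategy gives a finite-state realization. This also covers case (a), after inserting an unused $\forall\pi$ directly after $E$.

## 5. Lower bounds for the decidable prefixes

The nested counters below adapt the yardstick technique of [9]. Letting the environment mark an error is familiar from lower bounds for LTL synthesis [5]. The principle behind case (c), that a blind player leads to a space class, goes back to Reif [16].

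### 5.1 Shifts and counters

Identify propositions with subsets of $\mathbb N$, and write $u+N=\{t+N:t\in u\}$. For $N\ge1$, an *$N$-specification* is a conjunction of a quantifier-free $\mathsf X,\mathsf F$ formula and *shift constraints* $v=u+N$ between propositions. Its size does not count $N$.

Define
$$\mathrm{Test}_{u,v}(p,r)=\big(\mathsf F(p\wedge u)\leftrightarrow\mathsf F(r\wedge v)\big)\wedge\big(p\to\mathsf G(\mathsf{XF}r\to\neg v)\big).$$
For every $K\ge1$,
$$v=u+K\iff\mathrm{Test}_{u,v}(\{s\},\{s+K\})\text{ holds for all }s\in\mathbb N.\tag{2}$$
Indeed, the first conjunct says $u(s)=v(s+K)$. The second matters only for $s=0$, where it says that $v$ is false before time $K$.

Let $\mathrm{Cnt}_N(p,r)$ be the following system, with auxiliary propositions $b,c,e,o$:
$$b=p\cup(b+N),\qquad c=(c\mathbin\triangle e)+N,\qquad e=b\cup((c\cap e)+1),$$
$$o=b\cap((c\cap e)+1),\qquad r=\{\min o\}\quad(r=\emptyset\text{ if }o=\emptyset).$$
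Here $\triangle$ is symmetric difference. The last equation is expressed by
$$\mathsf G(r\to o)\wedge\mathsf G(o\to\mathsf{XG}\neg r)\wedge(\mathsf Fo\to\mathsf Fr).$$
Boolean operations and shifts by $1$ are expressible with $\mathsf X$ and $\mathsf F$. After naming subterms by further auxiliary propositions, $\mathrm{Cnt}_N$ is thus an $N$-specification of constant size.

**Lemma 6.** For every $p$, the system $\mathrm{Cnt}_N$ has exactly one solution. Its values at time $t$ depend only on $p\cap[0,t]$. If $p=\{s\}$, then $r=\{s+N2^N\}$.

*Proof.* The equations determine $b,c,e,o,r$ at time $t$, in this order, from $p(t)$ and earlier values. This proves the first two claims.

Let $p=\{s\}$. Everything is false before $s$, and $b$ marks the starts of the blocks $[s+jN,s+(j+1)N)$. On block $0$, $c$ is zero. Read $c$ on each block as a binary number, least significant bit first. Then $e$ is the carry sequence for adding $1$, and $c\mathbin\triangle e$ is the result.

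So block $j$ holds $j\bmod2^N$. The proposition $o$ holds exactly at the positions immediately after an all-ones block. The first such position is $s+N2^N$. ∎

Given $n\ge1$, put $N_0=n$ and $N_{j+1}=N_j2^{N_j}$. Then $N_j\ge\exp_j(n)$.

**Lemma 7.** For fixed $j$, an $N_j$-specification can be converted to an equivalent $\Pi_j$ formula in time polynomial in its size and $n$.

*Proof.* For $j=0$, express $v=u+n$ by $\mathsf G(u\leftrightarrow\mathsf X^nv)\wedge\bigwedge_{i<n}\mathsf X^i\neg v$.

By (2) and Lemma 6, $v=u+N_{j+1}$ is equivalent to
$$\forall p,r,\mathit{aux}.\ \ \big(\mathrm{one}(p)\wedge\mathrm{Cnt}_{N_j}(p,r)\big)\to\mathrm{Test}_{u,v}(p,r).$$
By induction the premise is $\Pi_j$, so this formula is $\Pi_{j+1}$ after prenexing. For several constraints, conjoin their tests. ∎

Consider now a condition on a tuple $z$, the inputs and the outputs. Call it *realizable given $z$* if, for that fixed value of $z$, some strategy satisfies it on all traces.

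**Lemma 8.** Fix $m\ge0$. Let $N=2^n$ if $m=0$, and $N=N_m$ otherwise. Consider an $N$-specification whose shift constraints involve only outputs. In time polynomial in its size and $n$, one can compute a $\Pi_m$ formula, possibly with additional inputs and outputs, that is realizable given exactly the same values of $z$.

*Proof.* For $m\ge1$, apply Lemma 7.

For $m=0$, keep the quantifier-free part of the specification. Add an input $\mu$ and outputs $a_1,\dots,a_n$. Require the $a_i$ to count time modulo $2^n$:
$$\bigwedge_i\Big(\neg a_i\wedge\mathsf G\big(\mathsf Xa_i\leftrightarrow(a_i\oplus\textstyle\bigwedge_{l<i}a_l)\big)\Big).$$
Put $\sigma=\mathsf{XF}\mu\wedge\bigwedge_i(a_i\leftrightarrow\mathsf F(\mu\wedge a_i))$. Replace each constraint $v=u+N$ by
$$\mathrm{one}(\mu)\to\big(\mathsf F(\mu\wedge v)\leftrightarrow\mathsf F(u\wedge\sigma\wedge\neg\mathsf{XF}\sigma)\big).\tag{3}$$
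If $\mu=\{t\}$, then $\sigma$ holds exactly at the times $s<t$ with $s\equiv t\pmod N$. So (3) says that $v$ and $u+N$ agree at time $t$. This includes the case $t<N$.

A strategy for the specification yields one for the new formula: ignore $\mu$ and output the counter.

Conversely, run a strategy for the new formula with $\mu=\emptyset$. The original quantifier-free part holds on every input. Suppose that $v$ and $u+N$ differ at time $t$ on some input. Changing $\mu$ to $\{t\}$ leaves all outputs up to and including time $t$ unchanged. The resulting trace violates (3), a contradiction. ∎

In Lemma 8 we always have $N\ge\exp_h(n)$, where $h=\max\{1,m\}$.

### 5.2 Encoding computations

Let $M$ be a deterministic one-tape machine that uses at most $K-2$ cells on input $\xi$, including the input cells. Write its run as $\#c_0\#c_1\cdots$ with $|c_j|=K-1$, repeating a halting configuration forever. For $t\ge1$, the letter at position $t+K$ is a fixed function $\delta$ of the letters at $t-1,t,t+1$.

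Code letters by nonzero bit vectors. Let $\mathit{cur},\mathit{nxt},\mathit{old}$ be tuples of that width. Let $\rho$ express the following.

1. $\mathit{nxt}(0)=\#$, and $\mathit{nxt}(t)=\delta(\mathit{cur}(t-1),\mathit{cur}(t),\mathit{cur}(t+1))$ for $t\ge1$.
2. If $\mathit{old}(t)\ne0$, then $\mathit{cur}(t)=\mathit{old}(t)$. Otherwise $\mathit{cur}(t)$ is letter $t$ of the word $\#c_0$ followed by infinitely many blanks.
3. An accepting state occurs in $\mathit{cur}$.

This is an $\mathsf X,\mathsf F$ formula of size polynomial in $|\xi|$, and it does not depend on $K$.

Together with $\mathit{old}=\mathit{nxt}+K$, items 1 and 2 force $\mathit{old}(t)=0$ exactly for $t<K$. By induction on $t$, they then have a unique solution, in which $\mathit{cur}$ is the run. Hence
$$\rho\wedge(\mathit{old}=\mathit{nxt}+K)\ \text{ is satisfiable}\iff M\text{ accepts }\xi.\tag{4}$$

In each reduction below, $n$ is a polynomial in $|\xi|$ large enough that $K-2$ bounds the space used by $M$.

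### 5.3 Case (a)

Let $k=\mathrm{bl}(w)$ and $K=N_{k-1}$. By (4) and Lemma 7, the truth of $\Sigma_k$ sentences is $(k-1)$-EXPSPACE-hard, as in [9].

Declare the variables of the first block to be inputs, and replace that block by $\exists\pi$. The resulting sentence is realizable iff the original is true. It is a $v$-sentence for the alternating word $v=\exists_\pi\forall_q\exists_q\cdots$ of length $k$. Since $v\preceq w$, Lemma 3 applies.

### 5.4 Case (b)

Alternating space $\exp_h(\mathrm{poly})$ equals $(h+1)$-EXPTIME [15]. Let $M$ be an alternating machine with this space bound, all of whose branches halt. We may assume that each step is determined by an existentially chosen bit followed by a universally chosen bit.

Take $K=N$ from Lemma 8, and make $\mathit{cur},\mathit{nxt},\mathit{old}$ outputs. Add an output $y$ and an input $i$. Their values at the separator before $c_j$ are the two choices for the step from $c_j$. Two further outputs copy these values at the next position and retain them through $c_j$. The rule $\delta$ consults these stored bits. All the new requirements are local and expressible with $\mathsf G$ and $\mathsf X$.

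The system can produce the required outputs in time. The stored bits at time $t$ depend only on earlier moves. The letter $\mathit{cur}(t+1)$, which is needed for $\mathit{nxt}(t)$, is either prescribed initially or equals the earlier output $\mathit{nxt}(t+1-K)$.

The only choices that affect the run are the values of $y$ and $i$ at separators. So the specification is realizable iff $M$ accepts $\xi$. Lemma 8 turns it into a sentence $\forall\pi.\,\Theta$ with $\Theta\in\Pi_m$. If $P'$ is empty or starts with $\forall_q$, Lemma 3 finishes the proof.

Suppose that $P'$ starts with $\exists_q$. By determinacy, $\forall\pi.\,\Theta$ is unrealizable iff the environment can enforce $\neg\Theta$, choosing its move at time $t$ from the outputs at times $0,\dots,t$.

In $\neg\Theta$, exchange the roles of inputs and outputs, and replace every former input atom $a$ by $\mathsf Xa$. The result is a $\Sigma_m$ formula that is realizable iff $\Theta$ is not. Since $(h+1)$-EXPTIME is closed under complement, Lemma 3 again gives hardness.

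### 5.5 Case (c)

First suppose that $P'$ is empty or starts with $\forall_q$. The existential quantifier will supply an entire computation. The strategy will run a counter, started at a time chosen by the environment, which is used to check that computation.

Let $M$ be deterministic with space bound $\exp_{h+1}(\mathrm{poly})$. Take $N$ from Lemma 8, and put
$$K=N2^N+1>\exp_{h+1}(n).$$
Let $z=(\mathit{cur},\mathit{nxt},\mathit{old})$. There is one input $g$. The outputs are $p$, $r$ and the auxiliary propositions of the counter. Consider the $N$-specification
$$\rho(z)\ \wedge\ (p=g+1)\ \wedge\ \mathrm{Cnt}_N(p,r)\ \wedge\ \Big(\mathrm{one}(g)\to\bigwedge_l\mathrm{Test}_{\mathit{nxt}_l,\mathit{old}_l}(g,r)\Big),\tag{5}$$
where $l$ ranges over the components of the tuples. Its shift constraints by $N$ involve only outputs.

By Lemma 6, the second and third conjuncts determine the outputs at time $t$ from the inputs strictly before $t$. So exactly one strategy satisfies them. On input $g=\{s\}$, this strategy produces $r=\{s+K\}$.

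By (2), specification (5) is therefore realizable given $z$ iff $z$ satisfies $\rho$ and $\mathit{old}=\mathit{nxt}+K$. By (4), such a $z$ exists iff $M$ accepts $\xi$.

Lemma 8 now gives a sentence $\exists z\,\forall\pi.\,\Theta$, with $\Theta\in\Pi_m$, that is realizable iff $M$ accepts $\xi$. Since $E$ is nonempty, Lemma 3 converts it to type $w$.

Finally, suppose that $P'$ starts with $\exists_q$, so that $h=m$. By §5.3, the truth of $\Sigma_{m+2}$ sentences is $(m+1)$-EXPSPACE-hard. Declare the variables of the second block to be inputs, and replace that block by $\forall\pi$. The result is realizable iff the original is true. It is a $v$-sentence for the alternating word $v=\exists_q\forall_\pi\exists_q\cdots$ of length $m+2$. Since $v\preceq w$, Lemma 3 applies.

This completes the proof of Theorem 1. ∎

## 6. Proof of Corollary 2

(1) Section 3.1 effectively translates every realizability instance to a sentence of second-order arithmetic.

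Conversely, every sentence of second-order arithmetic can effectively be put in $\Sigma^1_{k+1}$ form for some $k\ge1$ [11]. The reduction of §3.4 is uniform in $k$ and in the formula. By Lemma 3, all its quantifiers can be made trace quantifiers, which gives a HyperLTL sentence.

(2) The problem asks for two strategies such that an arithmetical condition holds on all inputs, so it is in $\Sigma^1_2$.

For hardness we use an observation from [17]. Given $\forall\pi\forall\pi'.\,\theta$, give one process the inputs $I_\pi$ and outputs $O_\pi$, and give the other $I_{\pi'}$ and $O_{\pi'}$. Take the LTL specification
$$\theta\wedge\big(\mathsf G(I_\pi=I_{\pi'})\to\mathsf G(O_\pi=O_{\pi'})\big).$$
The second conjunct holds on all inputs iff the two processes use the same strategy. So this instance is solvable iff the given sentence is realizable. Theorem 1(d) gives $\Sigma^1_2$-hardness. ∎

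## References

1. B. Finkbeiner, C. Hahn, J. Hofmann, L. Tentrup. Realizing ω-regular hyperproperties. CAV 2020. arXiv:2101.07161.
2. B. Finkbeiner, C. Hahn, P. Lukert, M. Stenger, L. Tentrup. Synthesizing reactive systems from hyperproperties. CAV 2018. arXiv:1905.13511.
3. A. Pnueli, R. Rosner. On the synthesis of a reactive module. POPL 1989.
4. A. Pnueli, R. Rosner. Distributed reactive systems are hard to synthesize. FOCS 1990.
5. R. Rosner. *Modular Synthesis of Reactive Systems*. PhD thesis, Weizmann Institute, 1992.
6. B. Finkbeiner, M. N. Rabe, C. Sánchez. A temporal logic for hyperproperties. arXiv:1306.6657.
7. M. Fortin, L. B. Kuijer, P. Totzke, M. Zimmermann. HyperLTL satisfiability is $\Sigma^1_1$-complete, HyperCTL* satisfiability is $\Sigma^2_1$-complete. MFCS 2021.
8. G. Regaud, M. Zimmermann. The complexity of HyperQPTL. *Information Processing Letters*. arXiv:2412.07341.
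9. A. P. Sistla, M. Y. Vardi, P. Wolper. The complementation problem for Büchi automata with applications to temporal logic. *Theoretical Computer Science* 49, 1987.
10. M. N. Rabe. *A Temporal Logic Approach to Information-Flow Control*. PhD thesis, Saarland University, 2016.
11. H. Rogers. *Theory of Recursive Functions and Effective Computability*, Chapter 16. McGraw-Hill, 1967.
12. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *Logical Methods in Computer Science* 3(3), 2007.
13. W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theoretical Computer Science* 200, 1998.
14. O. Serre. Parity games played on transition graphs of one-counter processes. FoSSaCS 2006.
15. A. K. Chandra, D. C. Kozen, L. J. Stockmeyer. Alternation. *Journal of the ACM* 28, 1981.
16. J. H. Reif. The complexity of two-player games of incomplete information. *Journal of Computer and System Sciences* 29, 1984.
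17. R. Beutner, B. Finkbeiner. Hyper Strategy Logic. arXiv:2403.13741, Appendix C.3.
18. M. Y. Vardi, P. Wolper. Reasoning about infinite computations. *Information and Computation* 115, 1994.
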